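\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{microtype,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\vis}{vis}
\DeclareMathOperator{\srv}{srv}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\col}{col}

\title{\bfseries The $k$-Delivery Traveling Salesman Problem\\ Is Hard to Approximate within 1.2357}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $k$-delivery TSP, a vehicle of capacity $k$ carries identical items from supply points to demand points in a metric space, and we look for a shortest tour that completes this task. He and Zhang~\cite{HZ26} recently gave a 4-approximation algorithm and asked for lower bounds beyond those inherited from the traveling salesman problem, for which the best published bound is $111/110$. We prove that, for every $\eps>0$ and every sufficiently large fixed $k$, the problem is NP-hard to approximate within $\rho-\eps$, where $\rho=1+\frac{6}{13}\ln\frac53>1.2357$. This holds even if an optimal TSP tour of the instance is given with the input. Although the items have no prescribed destinations, our reduction uses the load of the vehicle to encode one. The vehicle must either respect these destinations, and thereby solve a hard covering problem, or pay for additional visits. We also show that, when $k$ is part of the input, the problem has no approximation scheme even on stars unless $\mathrm P=\mathrm{NP}$.
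\end{abstract}

\section{Introduction}\label{sec:intro}

Many vehicle routing problems ask us to redistribute a single commodity. A familiar example is a truck that moves bicycles from full stations to empty ones~\cite{BBC11}. The basic model for this task is the $k$-delivery traveling salesman problem ($k$-delivery TSP). It combines two difficulties: the tour has to be short, and it has to alternate between pickups and deliveries often enough to respect the capacity. The first difficulty is that of the metric TSP. In this paper we show that the second one, on its own, creates a large barrier to approximation.

\paragraph{Problem statement.}
The input is a capacity $k$ and a set of points $V=V^+\cup V^-$ with $|V^+|=|V^-|$, together with symmetric nonnegative distances that obey the triangle inequality. One item is available at each \emph{positive} point in $V^+$, and one item is needed at each \emph{negative} point in $V^-$. Items are interchangeable. A \emph{feasible tour} is a closed route on which the vehicle starts empty, serves each point by picking up or delivering its item, and always carries between $0$ and $k$ items. Tours are nonpreemptive, so an item leaves the vehicle only when it is delivered. We write $\OPT$ for the minimum cost of a feasible tour and $T^*$ for the minimum cost of a TSP tour on $V$. Clearly $T^*\le\OPT$.

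\paragraph{Related work.}
Chalasani and Motwani~\cite{CM99} obtained the approximation ratio $9.5$, and Anily and Bramel~\cite{AB99} lowered it to $7-3/k$. Charikar, Khuller, and Raghavachari~\cite{CKR01} reached $5$ for even $k$, and He and Zhang~\cite{HZ26} reached $4$ for all $k$. These algorithms cut approximate TSP tours into segments and match the segments, so their guarantees improve with the quality of the TSP tours.

Much less is known about lower bounds. The metric TSP is NP-hard to approximate within any factor below $123/122$~\cite{KLS15}, and this bound was raised to $117/116$~\cite{CC22} and then to $111/110$~\cite{NRT25}. These bounds carry over to the $k$-delivery TSP. To our knowledge no stronger bound has been shown, and He and Zhang~\cite{HZ26} pose finding one as an open problem. Superconstant hardness is known for the dial-a-ride problem, both with preemption~\cite{G06} and without it~\cite{ZX26}. There, however, each item has its own destination, and the reductions depend on this.

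On trees, the $k$-delivery TSP is strongly NP-hard~\cite{WLX06}. Bhattacharya and Hu~\cite{BH12} gave the ratio $5/3$ for general trees and $3/2-1/(2k)$ for trees of height two. The special case with all supply at one depot has a polynomial-time approximation scheme (PTAS) on trees~\cite{MZ23}.

Our reduction uses two existing ideas. The first is Feige's hardness result for maximum coverage~\cite{F98}. Cohen-Addad, Karthik C.~S., and Lee~\cite{CKL21} extended it to instances of large girth by a randomized reduction; see also~\cite{DKR16}. We need a variant of this extension, which we prove in Appendix~\ref{app:proofs}. The second idea is to represent choices by paths between a pair of terminals and to use large girth to exclude other short paths, as Andrews~\cite{A04} did for network design. This method needs prescribed pairs of terminals, and the $k$-delivery TSP has none. Our main contribution is to create such pairs from the capacity constraint and to bound the cost of every way of evading them.

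\paragraph{Our results.}
Let
\[
\rho=1+\frac{6}{13}\ln\frac53=1.23576\ldots
\]
For every $\eps>0$ and every sufficiently large fixed $k$, we show that it is NP-hard to distinguish $\OPT=T^*$ from $\OPT\ge(\rho-\eps)T^*$ (Theorem~\ref{thm:main}). This answers the question of He and Zhang. The reduction is deterministic and also outputs an optimal TSP tour. Hence no algorithm can beat $\rho$ by starting from a better reference tour, unless $\mathrm P=\mathrm{NP}$. We further rule out a PTAS on stars when $k$ is part of the input (Theorem~\ref{thm:star}).

\section{Reduction Framework}\label{sec:framework}
\subsection{Overview of the Reduction}

We start from a covering problem with $n$ groups and $nd$ elements. Each group offers several options, and each option is a set of $d$ elements. It is hard to tell whether one option per group can cover all elements, or whether options from any $\lambda n$ groups cover at most roughly a $1-e^{-\lambda}$ fraction of them. The reduction and its analysis have three steps.

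\paragraph{Step 1. Turn options into paths.}
Group $i$ receives two terminals $s_i$ and $t_i$, and each of its options becomes a path from $s_i$ to $t_i$ through its elements. A sink joins $t_i$ to $s_{i+1}$. We choose the edge lengths so that a visit to an element costs $1$ and a visit to a terminal costs $q=4d/5$.

\paragraph{Step 2. Encode destinations in the load.}
Each sink requires $k$ items and each element supplies one. The terminal $s_i$ supplies a number $\ell_i$ of items, and $t_i$ supplies $k-\ell_i-d$. If a sink is visited only once, the vehicle must reach it full and leave it empty. Nearby groups have very different numbers $\ell_i$. Thus a short trip between two such sinks that empties $s_i$ and one other terminal must go to $t_i$, and must collect exactly $d$ elements on the way.

\paragraph{Step 3. Charge the deviations.}
A group can behave in essentially two ways. It can follow one of its option paths, and then it pays a detour of cost $2$ for each element of that path that is served by another trip. Alternatively, it can escape the exact count by additional terminal visits, at a cost of about $q$. We show that cooperation among several groups is no cheaper. If $\lambda n$ groups behave in the first way, the cost therefore exceeds $T^*=(2q+d)n$ by at least about
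\[
2\bigl(\lambda-1+e^{-\lambda}\bigr)dn+(1-\lambda)qn .
\]
Minimizing over $\lambda$ gives the factor $\rho$.

The next subsection states the covering problem precisely. Section~\ref{sec:construction} carries out Steps~1 and~2. Section~\ref{sec:decomposition} studies an arbitrary feasible tour, and Section~\ref{sec:analysis} adds up its costs.

\subsection{Selection Systems}\label{sec:systems}

A \emph{selection system} with parameters $(d,L,\Delta)$ has $n$ \emph{groups} and a set $U$ of $nd$ \emph{elements}. Each group has $L$ \emph{options}, each option is a set of $d$ elements, and each element belongs to at most $\Delta$ options. The \emph{incidence graph} is the bipartite multigraph with one edge between group $i$ and element $x$ for every option of $i$ that contains $x$. In all multigraphs, two parallel edges count as a cycle of length two.

A \emph{selection} chooses at most one option from each group. Its \emph{density} is the fraction of groups from which it chooses an option. The system is \emph{perfect} if some selection covers $U$. Such a selection has density $1$, and its options partition $U$. The system is \emph{$\eps$-deficient} if, for every $\lambda$, every selection of density $\lambda$ covers at most $(1-e^{-\lambda}+\eps)|U|$ elements.

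\begin{lemma}[Hard selection systems]\label{lem:systems}
For every $\eps\in(0,1/10)$ there are integers $d,L,\Delta$ such that the following holds for every integer $g\ge1$ and every $\eta\in(0,1)$. It is NP-hard to distinguish perfect from $\eps$-deficient systems with parameters $(d,L,\Delta)$, even if $n\ge1/\eta$ and at most $\eta n$ groups lie on cycles of length at most $2g$ in the incidence graph.
\end{lemma}

Appendix~\ref{app:proofs} contains the proof. It is essential that $d$, $L$, and $\Delta$ do not depend on $g$ or $\eta$. We fix $\eps\in(0,1/10)$, take $d,L,\Delta$ from the lemma, and define the following constants in order:
\begin{equation}\label{eq:constants}
\begin{gathered}
q=\tfrac45d,\qquad \tau=\lceil1/\eps\rceil,\qquad
\Lambda=\lceil4d\tau/\eps\rceil,\qquad R=2\tau+\Lambda,\qquad g=R+d,\\
C=(2\Delta+L+2)^{g+1},\qquad
\eta=\frac{\eps}{C(4C+Ld+6)},\qquad
D=\tau d+\Lambda+1,\qquad \chi=2C+1 .
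\end{gathered}
\end{equation}
The capacity is any fixed integer $k\ge D^{\chi+1}$. From now on we consider a system given by Lemma~\ref{lem:systems} for these values of $g$ and $\eta$.

\section{Constructing the Instance}\label{sec:construction}
\subsection{Constructing the Graph}

We build a multigraph $G$. Its vertices are the elements, two \emph{terminals} $s_i,t_i$ for each group $i$, and $n$ \emph{sinks} $w_1,\ldots,w_n$. Indices are read cyclically. The \emph{hop distance} of two vertices is the minimum number of edges on a path between them. All degrees will be at most $2\Delta+L+2$, so at most $C$ vertices lie within $g$ hops of any vertex. The edges are added in three phases.

\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item For each option of each group $i$, order its elements arbitrarily as $x_1,\ldots,x_d$ and add the \emph{option path} $s_i,x_1,\ldots,x_d,t_i$. Each option path receives its own edges, even if parallel edges already exist.

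\item Number the groups one at a time, starting with any group. After numbering group $i$, choose as group $i+1$ an unnumbered group whose terminal $s_{i+1}$ is more than $g$ hops from $t_i$ in the current graph. If there is none, choose any unnumbered group. Add the \emph{connection} $t_i,w_i,s_{i+1}$, a path with two edges. Finish with the connection $t_n,w_n,s_1$.

\item The $n$ paths $t_i,w_i,s_{i+1}$ and the $nd$ single elements are disjoint \emph{blocks} that cover all vertices. Join them into a Hamiltonian cycle in the same greedy manner. Start with any block and repeatedly add an edge from the current last vertex to an end of an unused block, choosing an end more than $g$ hops away whenever possible. Finally, close the cycle. Each edge added in this phase is also called a connection.
\end{enumerate}

A connection is \emph{forced} if its ends were within $g$ hops just before it was added. Except for the closing connection, this happens only when at most $C$ groups or blocks remain. Hence there are at most $2(C+1)$ forced connections. Note that the only edges at $w_i$ are $t_iw_i$ and $w_is_{i+1}$.

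A cycle of $G$ is \emph{short} if it has at most $g$ edges. It is \emph{proper} if it is the union of two option paths of one group. Group $i$ is \emph{good} if every short cycle with a vertex within $g$ hops of $s_i$ is proper.

\begin{lemma}[Almost all groups are good]\label{lem:good}
At most $\eps n$ groups are not good.
\end{lemma}

\begin{proof}
Mark the ends of all forced connections. For every group that lies on a cycle of length at most $2g$ in the incidence graph, also mark all vertices of its option paths. Since $\eta n\ge1$, the number of marked vertices is at most
\[
4(C+1)+\eta n(Ld+2)\le\eta n(4C+Ld+6)=\eps n/C .
\]
It suffices to show that every short cycle $Z$ that is not proper contains a marked vertex.

Suppose $Z$ uses an edge of a connection. It then contains that whole connection, since sinks have degree two. Among the connections on $Z$, consider the one added last. The rest of $Z$ already joined its ends by fewer than $g$ edges, so it is forced.

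Otherwise $Z$ consists of edges of option paths. Call an element on $Z$ a \emph{switch} if its two edges on $Z$ belong to different option paths. Without a switch, $Z$ would consist of complete option paths of one group and would be proper. So $Z$ has a switch. Between consecutive switches, all edges of $Z$ belong to one group. At each switch, the two option paths determine two different edges of the incidence graph. Together these edges form a closed walk in the incidence graph that has length at most $2g$ and repeats no edge. This walk contains a cycle, and any group on that cycle owns an edge of $Z$. Thus $Z$ has a marked vertex.
\end{proof}

\begin{lemma}[Local structure]\label{lem:local}
Let $i$ be a good group, and let $H$ be a connected subgraph of $G$ that contains $s_i$ and has at most $R$ vertices. Then every cycle of $H$ contains a terminal, and every $s_i$--$t_i$ path in $H$ is an option path of group $i$.
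\end{lemma}

\begin{proof}
All vertices of $H$ are within $g$ hops of $s_i$. Hence every cycle of $H$ is proper, which proves the first claim.

Let $Q$ be an $s_i$--$t_i$ path in $H$, and fix any option path $P$ of group $i$. If $Q\ne P$, then $Q$ has a subpath $Q'$ with two distinct ends on $P$ and with no edge or inner vertex on $P$. Together with the part of $P$ between these ends, $Q'$ forms a cycle of $G$ with at most $(R-1)+(d+1)=g$ edges. This cycle meets $H$, so it is proper. As it contains an edge of $P$, it consists of $P$ and another option path $P'$ of group $i$. Therefore $Q'=P'$, and so $Q=P'$.
\end{proof}

\subsection{Distances, Supplies, and Demands}

Give every terminal weight $q$, every element weight $1$, and every sink weight $0$. The length of an edge is the average weight of its two ends. Consequently, the length of a closed walk is
\begin{equation}\label{eq:walk}
q\cdot(\text{number of visits to terminals})+(\text{number of visits to elements}).
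\end{equation}

Say that two groups conflict if a terminal of one is within $g$ hops of a terminal of the other. A group conflicts with at most $2C$ others. We can therefore greedily choose colors $\col(i)\in\{1,\ldots,\chi\}$ so that conflicting groups have different colors. Put
\[
\ell_i=D^{\col(i)} .
\]
Place one positive point at each element, $\ell_i$ positive points at $s_i$, and $k-\ell_i-d$ positive points at $t_i$. The last number is positive because $k\ge3\ell_i$ and $d<\ell_i$. Place $k$ negative points at each sink. There are $nk$ points of each sign. The distance between two points is the shortest-path distance between their vertices in $G$.

\begin{lemma}[Completeness]\label{lem:complete}
We have $T^*=(2q+d)n=\frac{13}5dn$, and the Hamiltonian cycle of phase~(3) gives an optimal TSP tour. If the system is perfect, then $\OPT=T^*$.
\end{lemma}

\begin{proof}
Every vertex holds a point. Hence every TSP tour expands to a closed walk of the same length that visits all vertices of $G$. By~\eqref{eq:walk}, its length is at least $(2q+d)n$, and any Hamiltonian cycle of $G$ attains this value.

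Suppose a selection partitions $U$. Start empty at $s_1$. For $i=1,\ldots,n$, follow the selected option path of group $i$, picking up all items on it, then deliver the load at $w_i$ and move to $s_{i+1}$. The load on leaving $t_i$ is $\ell_i+d+(k-\ell_i-d)=k$, and the load on leaving $w_i$ is $0$. This is a feasible tour along a Hamiltonian cycle of $G$.
\end{proof}

\section{Decomposing a Feasible Tour}\label{sec:decomposition}

Fix any feasible tour, and let $W$ be its cost. Expand it along shortest paths into a closed walk in $G$ of length $W$. We view this walk as a cyclic sequence of visits, where consecutive services at one vertex belong to a single visit. The load is well defined around the whole cycle, because the vehicle starts and finishes empty.

\subsection{The Transfer Graph}

The visits to terminals divide the walk into \emph{pieces}. A piece either has a single inner vertex that is a sink, or all its inner vertices are elements. A piece of the second kind is called a \emph{pass}; it may have no inner vertex.

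The \emph{transfer graph} $\Gamma$ is a multigraph on the $2n$ terminals. For each pass it has an edge, possibly a loop, joining the ends of that pass. In addition, for each sink $w_i$ that is visited at least twice, it has one edge $t_is_{i+1}$, called a \emph{link}.

Let $K$ be a connected component of $\Gamma$, with $|K|$ terminals and $m(K)$ edges. Let $\vis(K)$ be the number of visits to elements during the passes of $K$, and let $\srv(K)$ be the number of elements whose item is picked up during these passes. We define the \emph{excess} of $K$ as
\[
\ex(K)=q\Bigl(m(K)-\frac{|K|}2\Bigr)+\vis(K)-\srv(K).
\]

\begin{lemma}[Cost and balance of components]\label{lem:components}
We have $W\ge T^*+\sum_K\ex(K)$. Moreover, for every component $K$, the total supply at its terminals plus $\srv(K)$ is a multiple of $k$.
\end{lemma}

\begin{proof}
The number of visits to terminals equals the number of pieces, which is the number of passes plus the number of visits to sinks. Every sink is visited, and every link accounts for a second visit. So terminals are visited at least
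\[
|E(\Gamma)|+n=2n+\sum_K\Bigl(m(K)-\frac{|K|}2\Bigr)
\]
times. Elements are visited $nd+\sum_K(\vis(K)-\srv(K))$ times. The first claim follows from~\eqref{eq:walk}.

For the second claim, call a sink \emph{simple} if it is visited exactly once. The ends of a piece lie in the same component unless the piece goes through a simple sink. If there is no simple sink, then $\Gamma$ is connected and the quantity in question is $nk$.

Otherwise, cut the walk at the simple sinks. All terminals of a resulting stretch lie in one component. A simple sink receives $k$ items in one visit, so the vehicle begins each stretch empty and ends it full. Suppose $K$ has $a$ stretches and $b$ links. The pickups during these stretches are exactly the supplies at the terminals of $K$ and the $\srv(K)$ items from elements. The deliveries during them are exactly the $bk$ items required by the sinks of its links. Hence the number of pickups is $(a+b)k$.
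\end{proof}

\subsection{Small Components}

A component $K$ is \emph{large} if $|K|>\tau$. It is \emph{long} if $|K|\le\tau$ and $\vis(K)>\Lambda$. All other components are \emph{small}.

For a small component $K$, let $H_K$ be the subgraph of $G$ formed by the terminals of $K$, the passes of $K$, and the path $t_i,w_i,s_{i+1}$ of each link of $K$. This subgraph is connected and has at most $2\tau+\Lambda=R$ vertices.

\begin{lemma}[Small components consist of whole groups]\label{lem:whole}
For every small component $K$ there is a set $I$ of groups such that the terminals of $K$ are $\{s_i,t_i:i\in I\}$. Moreover, $\srv(K)=d|I|$.
\end{lemma}

\begin{proof}
Any two terminals of $K$ are within $g$ hops, so the groups with a terminal in $K$ have distinct colors. For each such group $i$, let $\alpha_i=1$ if only $s_i$ is in $K$, let $\alpha_i=-1$ if only $t_i$ is in $K$, and let $\alpha_i=0$ if both are. Let $r=\srv(K)-d\,|\{i:t_i\in K\}|$. Then $-\tau d\le r\le\Lambda$, so $|r|<D$. Lemma~\ref{lem:components} gives
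\[
r+\sum_i\alpha_iD^{\col(i)}\equiv0\pmod k .
\]
Since $D\ge3$, the left side has absolute value less than $D+\sum_{j=1}^{\chi}D^j<D^{\chi+1}\le k$. It is therefore zero. Reducing modulo $D$ gives $r=0$. A nonempty signed sum of distinct powers of $D$ cannot vanish, so every $\alpha_i$ is zero.
\end{proof}

The next lemma is the central estimate. It covers both a group that travels alone and several groups that exchange items.

\begin{lemma}[Excess of a small component]\label{lem:small}
Let $K$ be a small component with set of groups $I$, and let $I'$ be the set of good groups in $I$. There are pairwise disjoint sets $Y_i$, $i\in I'$, of elements served during the passes of $K$, such that each $Y_i$ is contained in an option of group $i$ and
\[
\ex(K)\ge\sum_{i\in I'}\min\bigl\{q,\;2(d-|Y_i|)\bigr\}.
\]
\end{lemma}

\begin{proof}
For each $i\in I'$, the connected graph $H_K$ contains an $s_i$--$t_i$ path $P_i$. By Lemma~\ref{lem:local}, it is an option path of group $i$. It contains no sink, so all its edges are traversed by passes of $K$. Consider the elements that are served during the passes of $K$ and lie on at least one $P_i$. Assign each of them to one such path, and let $Y_i$ be the set assigned to $P_i$. We distinguish two cases.

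First suppose $m(K)=1$. Then $I=\{i\}$ for some $i$, and $\ex(K)=\vis(K)-d\ge0$. We may assume that $i$ is good. Links join different groups, so the only edge of $K$ is a pass between $s_i$ and $t_i$. Its first and last edges are the end edges of $P_i$. Removing them leaves a walk on elements between the first and last elements of $P_i$. By Lemma~\ref{lem:local}, this walk traces a tree, which contains the $d-1$ inner edges of $P_i$.

The pass serves exactly $d$ elements by Lemma~\ref{lem:whole}, and only $|Y_i|$ of them lie on $P_i$. So the tree has at least $d-|Y_i|$ vertices outside $P_i$, and hence at least as many edges outside $P_i$. None of these edges separates the two ends of the walk, so each is traversed at least twice. It follows that $\vis(K)\ge d+2(d-|Y_i|)$, and thus $\ex(K)\ge2(d-|Y_i|)$.

Now suppose $m(K)\ge2$. Since $K$ is connected, we also have $m(K)\ge2|I|-1$. Together these bounds give
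\[
m(K)-\frac{|K|}2=m(K)-|I|\ge\frac{|I|}2 .
\]
The paths $P_i$ are edge-disjoint. If an element lies on $j$ of them, then $2j$ different edges at this element are traversed by passes of $K$, so these passes visit it at least $j$ times. The elements on the paths $P_i$ therefore receive at least $d|I'|$ visits from the passes of $K$, and exactly $\sum_{i\in I'}|Y_i|$ of these visits include a pickup. Hence
\[
\ex(K)\ge\sum_{i\in I'}\Bigl(\frac q2+d-|Y_i|\Bigr).
\]
Each term is the average of $q$ and $2(d-|Y_i|)$, and so is at least their minimum.
\end{proof}

\section{Analysis}\label{sec:analysis}

We now sum the excess over all components and compare the result with the best possible coverage.

\begin{lemma}[Soundness]\label{lem:sound}
If the system is $\eps$-deficient, then $\OPT\ge(\rho-3\eps)T^*$.
\end{lemma}

\begin{proof}
Consider a feasible tour of cost $W$ and its transfer graph. We may assume $W\le4dn$, since $4dn>\rho T^*$.

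A long component $K$ has at least $\max\{1,|K|-1\}\ge|K|/2$ edges, so its excess is nonnegative. By~\eqref{eq:walk}, there are at most $4dn/\Lambda$ long components. They contain at most $4dn\tau/\Lambda\le\eps n$ terminals.

A large component $K$ has at least $|K|-1$ edges and satisfies $\eps|K|\ge1$. Hence
\[
\ex(K)\ge q\Bigl(\frac{|K|}2-1\Bigr)\ge(1-2\eps)q\cdot\frac{|K|}2 .
\]
We charge $(1-2\eps)q/2$ to each of its terminals. In a small component, we charge each good group its term in Lemma~\ref{lem:small}. The total charge is at most $\sum_K\ex(K)$.

Discard the groups that are not good or have a terminal in a long component. By Lemma~\ref{lem:good}, at least $(1-2\eps)n$ groups remain. By Lemma~\ref{lem:whole}, each remaining group has either both terminals in one small component or both terminals in large components. Let $S$ be the set of remaining groups that lie in small components and satisfy $2(d-|Y_i|)<q$, and let $\lambda=|S|/n$. Every other remaining group is charged at least $(1-2\eps)q$, directly or through its terminals. Thus Lemma~\ref{lem:components} gives
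\begin{equation}\label{eq:sum}
W-T^*\ge2\sum_{i\in S}(d-|Y_i|)+(1-\lambda-4\eps)qn .
\end{equation}

Each element is served only once, so the sets $Y_i$ are disjoint across all components. For $i\in S$, they are contained in the options of a selection of density $\lambda$. As the system is $\eps$-deficient,
\[
\sum_{i\in S}|Y_i|\le(1-e^{-\lambda}+\eps)dn .
\]
Substituting this bound and $q=4d/5$ into~\eqref{eq:sum} yields
\[
\frac{W-T^*}{dn}\ge2(\lambda-1+e^{-\lambda})+\frac45(1-\lambda)-6\eps
=\frac65\lambda+2e^{-\lambda}-\frac65-6\eps .
\]
The right side is convex in $\lambda$ and is minimized when $e^{-\lambda}=3/5$. Its minimum is $\frac65\ln\frac53-6\eps$. Since $T^*=\frac{13}5dn$, we obtain
\[
\frac W{T^*}\ge1+\frac6{13}\ln\frac53-\frac{30}{13}\eps\ge\rho-3\eps .\qedhere
\]
\end{proof}

\begin{theorem}[Inapproximability of $k$-delivery TSP]\label{thm:main}
Let $\rho=1+\frac6{13}\ln\frac53$. For every $\eps\in(0,1/10)$ there is a $k_0$ such that, for every fixed $k\ge k_0$, it is NP-hard to distinguish instances of the $k$-delivery TSP with $\OPT=T^*$ from instances with $\OPT>(\rho-\eps)T^*$. This holds even if an optimal TSP tour is part of the input. In particular, there is no polynomial-time $1.2357$-approximation algorithm unless $\mathrm P=\mathrm{NP}$.
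\end{theorem}

\begin{proof}
Apply the construction with $\eps/4$ in place of $\eps$, and let $k_0=D^{\chi+1}$. All quantities in~\eqref{eq:constants} depend only on $\eps$. The instance has $2kn$ points and is built in polynomial time, together with the optimal TSP tour of Lemma~\ref{lem:complete}. The theorem follows from Lemmas~\ref{lem:systems}, \ref{lem:complete}, and~\ref{lem:sound}.
\end{proof}

Our instances place several points at one vertex, but zero distances are not needed. Replace each distance $c$ between distinct points by $zc+1$, for a large constant $z$. Optimal tours of either kind may be assumed to visit each point once. Hence both $\OPT$ and $T^*$ are multiplied by $z$ and increased by $2kn$. Since $T^*\ge n$, their ratio changes by an arbitrarily small amount.

\paragraph{Hardness on stars.}
Sinks that require exactly $k$ items also give a lower bound in the simplest tree metric. The proof uses the encoding of three-dimensional matching by numbers that Garey and Johnson~\cite{GJ79} use for 4-\textsc{Partition}.

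\begin{theorem}[No PTAS on stars]\label{thm:star}
There is a constant $\gamma'>0$ such that, when $k$ is part of the input, the $k$-delivery TSP is NP-hard to approximate within $1+\gamma'$, even if all points are located at the leaves of a star with equal edge lengths.
\end{theorem}

\begin{proof}
An instance of three-dimensional matching has three ground sets, each a copy of $\{1,\ldots,p\}$, and $m$ triples. By Petrank~\cite{P94}, there are constants $\beta$ and $\gamma>0$ such that, for instances in which each element occurs in at most $\beta$ triples, it is NP-hard to decide whether there are $p$ disjoint triples or at most $(1-\gamma)p$. We may assume that every element occurs in a triple. Note that $m\le\beta p$.

We write numbers with nine digits in base $4mp+1$ and set $k=(1,1,1,1,p,p,p,1,1)$. Create one leaf for each triple and one leaf for each occurrence of an element in a triple. For each element, exactly one of its leaves has flag $f=1$, and the others have $f=0$. The supplies are as follows.
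\begin{center}
\begin{tabular}{@{}ll@{}}
\hline
Leaf & Supply\\
\hline
Triple $(x,y,z)$ & $(1,0,0,0,\,p-x,\,p-y,\,p-z,\,0,0)$\\
Element $x$ of the first set & $(0,1,0,0,\,x,0,0,\,f,f)$\\
Element $y$ of the second set & $(0,0,1,0,\,0,y,0,\,1-f,0)$\\
Element $z$ of the third set & $(0,0,0,1,\,0,0,z,\,0,1-f)$\\
\hline
\end{tabular}
\end{center}
These supplies add up to $mk$. Add $m$ sink leaves, each requiring $k$ items. The number of points is $2mk$, which is polynomial. All edges have length $1/2$, so the cost of a tour is its number of visits to leaves.

No carries occur when supplies are added. Hence a set of supply leaves has total exactly $k$ if and only if it consists of a triple leaf and one leaf for each of its three elements, all with the same flag. Call such a set \emph{full}. If there are $p$ disjoint triples, we give them the leaves with flag $1$ and give the other triples the leaves with flag $0$. This partitions the supply leaves into $m$ full sets. Visiting a sink after each full set gives a tour of cost $5m$.

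Now suppose there are at most $(1-\gamma)p$ disjoint triples. A family of disjoint full sets then has at most $(1-\gamma)p$ members with flag $1$ and at most $m-p$ with flag $0$. Consider a feasible tour of cost $5m+X$. At most $2X$ of its visits go to leaves that are visited more than once. The visits to sinks divide the tour into at least $m$ trips, where a trip includes its two end visits. Each visit belongs to at most two trips, so at least $m-4X$ trips involve only leaves that are visited once. Such a trip starts empty, ends full, and collects the entire supply of its leaves. These trips therefore give disjoint full sets. Thus $m-4X\le m-\gamma p$, and $X\ge\gamma m/(4\beta)$. Any positive $\gamma'<\gamma/(20\beta)$ proves the theorem.
\end{proof}

\section{Conclusions}

We showed that the $k$-delivery TSP is NP-hard to approximate within $1.2357$, even with a fixed capacity and a known optimal TSP tour. The exact approximation threshold remains open. Our proof uses both the absence of preemption and the presence of many sinks. It would be interesting to know whether comparable bounds hold for preemptive tours or for unit-demand vehicle routing with a single depot.

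\appendix
\section{Omitted Proofs}\label{app:proofs}

This appendix proves Lemma~\ref{lem:systems}. We first obtain a hard system by Feige's construction~\cite{F98}. We then take a lift of constant size that keeps the gap and has few short cycles. Throughout, $[N]=\{1,\ldots,N\}$.

\subsection{The Base System}

A Label Cover instance is a simple bipartite graph with sides $A$ and $B$, together with alphabets $\Sigma_A,\Sigma_B$ and a map $\pi_{uv}:\Sigma_A\to\Sigma_B$ for each edge $uv$ with $u\in A$. A labeling satisfies $uv$ if $\pi_{uv}$ sends the label of $u$ to the label of $v$. We use the following standard consequence of the PCP theorem and parallel repetition~\cite{ALMSS98,R98,F98}. For every $\delta\in(0,1)$, it is NP-hard to distinguish instances in which some labeling satisfies all edges from instances in which every labeling satisfies at most a $\delta$ fraction. Moreover, all vertices of $A$ have the same degree $d_A$, all vertices of $B$ have the same degree $d_B$, and these degrees and the alphabets depend only on $\delta$.

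\begin{lemma}[Base system]\label{lem:base}
For every $\eps\in(0,1/10)$ there are $d_0,L,\Delta$ such that it is NP-hard to distinguish perfect from $(\eps/2)$-deficient systems with parameters $(d_0,L,\Delta)$.
\end{lemma}

\begin{proof}
Let $r=\lceil4/\eps\rceil$ and $\delta=\eps/(4r^2)$. The groups are the vertices of $A$, and each has one option for every label in $\Sigma_A$. An element is a tuple $(v,u_1,\ldots,u_r,z)$, where $v\in B$, the $u_j$ are neighbors of $v$ with repetition allowed, and $z$ is a map from $\Sigma_B$ to $[r]$. This element belongs to option $a$ of group $u$ if there is a position $j$ with
\[
u_j=u\quad\text{and}\quad z(\pi_{uv}(a))=j .
\]
Every option has $d_0=d_Ad_B^{r-1}r^{|\Sigma_B|}$ elements. The number of elements is $|B|d_B^rr^{|\Sigma_B|}=|A|d_0$. We can take $L=|\Sigma_A|$ and $\Delta=rL$.

Suppose a labeling satisfies all edges, and select the corresponding options. If $v$ has label $b$, then $(v,u_1,\ldots,u_r,z)$ is covered by the option of $u_{z(b)}$. So the system is perfect.

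Suppose instead that no labeling satisfies more than a $\delta$ fraction of the edges. Take a selection of density $\lambda$, viewed as a partial labeling of $A$, and extend it arbitrarily to all of $A$. Choose an element uniformly at random. For two fixed positions, the probability that their labels have the same projection to $v$ is at most $\delta$. Indeed, this probability is the expected fraction of satisfied edges when every $v$ takes the projected label of a random neighbor. Hence, with probability at least $1-r^2\delta$, all $r$ projections are distinct.

If they are distinct and $J$ positions hold selected groups, then the element is uncovered with probability $(1-1/r)^J$ over the choice of $z$. Let $\lambda_v$ be the fraction of neighbors of $v$ that are selected. By regularity, $\mathbb E_v\lambda_v=\lambda$. By convexity, the uncovered fraction is at least
\[
\mathbb E\bigl[(1-1/r)^J\bigr]-r^2\delta
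=\mathbb E_v\bigl[(1-\lambda_v/r)^r\bigr]-r^2\delta
\ge(1-\lambda/r)^r-r^2\delta .
\]
Finally, $e^\lambda(1-\lambda/r)^r\ge(1-\lambda^2/r^2)^r\ge1-1/r$. So the uncovered fraction is at least $e^{-\lambda}-1/r-r^2\delta\ge e^{-\lambda}-\eps/2$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:systems}}

Take $d_0,L,\Delta$ from Lemma~\ref{lem:base}, and put
\[
\chi_0=\Delta Ld_0+1,\qquad M=\lceil32\Delta^2/\eps^2\rceil,\qquad d=Md_0 .
\]
These numbers depend only on $\eps$. The lift uses a fixed family of permutations. A word in these permutations and their inverses is \emph{reduced} if no symbol is next to its formal inverse.

\begin{lemma}[Permutations for the lift]\label{lem:permutations}
For all $g\ge1$ and $\eta\in(0,1)$ there are $N\ge1/\eta$ and permutations $\sigma_{c,m,j}$ of $[N]$, for $c\in[\chi_0]$, $m\in[M]$, and $j\in[\Delta]$, with the following properties.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
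\item For every $c$ and all sets $X_1,\ldots,X_\Delta\subseteq[N]$, the fraction of pairs $(m,y)\in[M]\times[N]$ such that $\sigma_{c,m,j}(y)\notin X_j$ for all $j$ is at least $\prod_j(1-|X_j|/N)-\eps/2$.
\item At most $\eta N$ points of $[N]$ are fixed by some nonempty reduced word of length at most $2g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the permutations independently and uniformly. We show that both properties hold with probability tending to $1$ as $N\to\infty$.

For (a), fix $c$ and the sets $X_j$. The number of pairs in question has expectation $MN\prod_j(1-|X_j|/N)$. Exchanging two values of one permutation changes this number by at most $2$. Exposing the $\Delta MN$ relevant values one at a time therefore gives a martingale with differences at most $2$. By Azuma's inequality, the probability of falling more than $\eps MN/2$ below the expectation is at most
\[
\exp\Bigl(-\frac{(\eps MN/2)^2}{8\Delta MN}\Bigr)\le e^{-\Delta N}.
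\]
There are $\chi_02^{\Delta N}$ choices of $c$ and the sets, so (a) fails with probability at most $\chi_0(2/e)^{\Delta N}$.

For (b), we use the usual exposure argument for random permutations~\cite{BS87}. Fix a nonempty reduced word of length at most $2g$ and a starting point, and apply the symbols one at a time. While all points reached so far are distinct, the next value is still unexposed, because the word is reduced. It equals an earlier point with probability at most $2g/(N-2g)$. So the word fixes the starting point with probability at most $4g^2/(N-2g)$. The number of words does not depend on $N$. The expected number of points counted in (b) is thus bounded as $N\to\infty$, and Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:systems}]
Fix a family of permutations from Lemma~\ref{lem:permutations}. It depends only on $\eps$, $g$, and $\eta$, so it is a fixed part of a deterministic reduction.

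Take a base system with group set $A$. Greedily give each element $x$ a color $c(x)\in[\chi_0]$ so that distinct elements incident to a common group have different colors. At each element, number the edges of the incidence graph with distinct numbers from $[\Delta]$.

The lifted system has groups $(u,p)$ for $u\in A$ and $p\in[N]$, and elements $(x,m,y)$ for base elements $x$, $m\in[M]$, and $y\in[N]$. If edge $j$ at $x$ comes from option $a$ of group $u$, then we put $(x,m,y)$ into option $a$ of group
\[
\bigl(u,\;\sigma_{c(x),m,j}(y)\bigr).
\]
There are $n=|A|N\ge1/\eta$ groups and $nd$ elements, and the parameters are $(d,L,\Delta)$. If the base system is perfect, then so is the lift: every copy of a group selects the option used in the base system.

Suppose the base system is $(\eps/2)$-deficient, and take a selection of density $\lambda$ in the lift. Let $X_{u,a}$ be the set of $p$ for which $(u,p)$ selects option $a$, and let $\theta_{u,a}=|X_{u,a}|/N$. Define a random selection in the base system by letting each group $u$ independently select option $a$ with probability $\theta_{u,a}$, and nothing with the remaining probability. Its density $\lambda'$ has expectation $\lambda$.

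For a base element $x$, write $x\in(u,a)$ if $x$ belongs to option $a$ of $u$. Apply property~(a) to the sets $X_{u,a}$ with $x\in(u,a)$, using empty sets for unused edge numbers. The fraction of copies of $x$ that are uncovered is at least
\[
\prod_{(u,a):\,x\in(u,a)}(1-\theta_{u,a})-\frac\eps2
\;\ge\;\prod_{u\in A}\Bigl(1-\sum_{a:\,x\in(u,a)}\theta_{u,a}\Bigr)-\frac\eps2 .
\]
The last product is the probability that the random selection leaves $x$ uncovered. Averaging over $x$, the uncovered fraction in the lift is at least $\mathbb E[e^{-\lambda'}]-\eps\ge e^{-\lambda}-\eps$. So the lift is $\eps$-deficient.

Finally, consider a cycle of length at most $2g$ through a group $(u,p)$ in the lifted incidence graph. Each step from an element to a group applies one of the permutations to the last coordinate, and each step in the other direction applies an inverse. The cycle thus gives a nonempty word of length at most $2g$ that fixes $p$.

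We check that this word is reduced. Two different edges at one element have different numbers $j$. Now suppose two edges at one group use the same symbol $\sigma_{c,m,j}$. Their base elements have the same color and are incident to the same base group, so they coincide. Their last coordinates also coincide, because $\sigma_{c,m,j}$ is a bijection. So the two edges are the same, and consecutive edges of the cycle use different symbols. By property~(b), at most $\eta N$ copies of each base group lie on such cycles, which gives at most $\eta n$ groups in total.
\end{proof}

\end{document}
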